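\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\vp}{\varepsilon}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Non-commutative Khintchine inequalities\\ and Bourgain's $\Lambda(p)$ theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section*{Introduction}

Let $2<p<\infty$. By a theorem of Lust-Piquard \cite{LP}, a Rademacher series whose coefficients $a_x$ lie in a non-commutative $L_p$-space has a norm equivalent to
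\[
\tn{a}_p=\max\Big\{\Big\|\Big(\sum a_x^*a_x\Big)^{1/2}\Big\|_p,\ \Big\|\Big(\sum a_xa_x^*\Big)^{1/2}\Big\|_p\Big\}.
\]
This fact underlies the non-commutative martingale inequalities of \cite{PX}. In terms of the natural operator space structure of $L_p$ (see \cite{P1}), it identifies the span of the Rademacher functions with the intersection $R_p\cap C_p$ of the row and column spaces. One would like to know how dense a set $E$ of integers can be if its characters obey the same inequality
\begin{equation}\label{eq0}
\Big\|\sum\nolimits_{x\in E}a_xe^{ixt}\Big\|_p\le C\,\tn{a}_p .
\end{equation}
With scalar coefficients, \eqref{eq0} defines Rudin's $\Lambda(p)$-sets, and it forces $|E\cap[1,N]|=O(N^{2/p})$ (see \cite{Ru}). With matrix coefficients of all sizes, it defines the $\Lambda(p)_{cb}$-sets of Harcharras \cite{Har}.

When $p$ is an even integer, Harcharras showed that Rudin's sets of the maximal size $N^{2/p}$ are $\Lambda(p)_{cb}$-sets. Her work was continued in \cite{HNO,P2}. In \cite{P3}, Pisier uses these sets to compare the natural structure of $L_p$ with a new one, again for even $p$. All these arguments expand a $p$-th power. In the scalar theory, the restriction to even exponents was removed by Bourgain \cite{B}, who proved that a random subset of $[1,N]$ of size $N^{2/p}$ has bounded $\Lambda(p)$-constant for every real $p>2$. Other proofs are in \cite{T} and in the recent paper \cite{BIK}.

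We have not found in the literature any non-commutative version of Bourgain's theorem for $p$ not an even integer. Such a version cannot follow formally from the scalar one. A $\Lambda(p)$-set satisfies \eqref{eq0} for $d\times d$ matrices with a constant $O(d^{1/2-1/p})$, as one sees by passing to Hilbert--Schmidt norms, and in general nothing better is true. Indeed, the set $\{3^i+3^j\}$ is a $\Lambda(q)$-set for all finite $q$, but matrix units as coefficients produce exactly this growth (see \cite{Har,NR}).

Our main result is that for random sets there is no growth at all, as long as $d$ stays below a power of $N$.

\medskip
\emph{For every real $p>2$ there are $c>0$ and $C<\infty$ such that a random subset $E$ of $[1,N]$ of size about $N^{2/p}$ has the following property, with probability tending to $1$. The inequality \eqref{eq0} holds for all coefficients, in any non-commutative $L_p$-space, that span a space of dimension at most $N^c$.}
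\medskip

In particular \eqref{eq0} holds for all $d\times d$ matrices with $d\le N^{c/2}$. The size of $E$ is optimal and there is no logarithmic loss in the constant. In operator space language, \emph{every} subspace of dimension at most $N^c$ of the span of $E$ in $L_p$ is uniformly completely isomorphic to $R_p\cap C_p$, and is uniformly completely complemented in $L_p$. We do not prove that $E$ is a $\Lambda(p)_{cb}$-set: this would mean dropping the bound on the dimension, and our method does not reach it.

The proof again uses an even exponent $r\ge p$, although the constant in \eqref{eq0} for $L_r$ is a power of $N$ when $r>p$. Given a subspace as above, we delete from the group a very small set depending on the subspace. On what remains, the characters of $E$ turn out to be almost $r$-orthogonal in the sense of \cite{P2}, once they have been divided into a bounded number of classes. The error is a negative power of $N$. It therefore survives the summation over the matrix entries, and this is the main new point.

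The paper is organized as follows. In \S\ref{sec1} we fix the notation and state the three results that we borrow, and \S\ref{sec2} contains two general lemmas, the first of which is Pisier's argument from \cite{P2} with an error term. In \S\ref{sec3} we collect the properties of random sets that are needed. The extraction of subsets without relations there is modelled on the arithmetic characterization of Sidon sets \cite{P0}, and the count of frequent differences is that of \cite{KST}.

In \S\ref{sec4} we estimate truncated mixed moments. We replace a polynomial by a small random sample of its terms, as in Maurey's empirical method and in \cite{B}. The sample is then used to confine the large Fourier coefficients of a product to one of few possible sets, in the spirit of the container method that goes back to \cite{KW}.

The main theorem is proved in \S\ref{sec5}, for an arbitrary finite Abelian group. In \S\ref{sec6} we pass to the circle. We also construct a $\Lambda(p)$-set which is not a $\Lambda(q)$-set for any $q>p$, and which satisfies \eqref{eq0} for $d\times d$ matrices, with $C$ independent of $d$, after polynomially many of its elements are discarded.

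\section{Background on Khintchine inequalities}\label{sec1}

Throughout, $(\cl M,\tau)$ is a von Neumann algebra with a normal semi-finite faithful trace. If $F$ is an $L_q(\tau)$-valued function on a probability space, $\|F\|_q$ denotes its norm in $L_q(L_q(\tau))$. We use the notation $\tn{\cdot}_q$ for all $2\le q\le\infty$. Note that $\|a_x\|_q\le\tn a_q$, and that $\tn a_q$ decreases when the $a_x$ are multiplied by scalars of modulus at most $1$.

Let $(\varphi_x)$ be a finite orthonormal system of bounded scalar functions and let $a_x=\int F\bar\varphi_x$. Bessel's inequality gives $\sum a_x^*a_x\le\int F^*F$ and $\sum a_xa_x^*\le\int FF^*$. Hence
\begin{equation}\label{bessel}
\tn a_q\le\|F\|_q\qquad(2\le q\le\infty).
\end{equation}
In particular the converse of \eqref{eq0} always holds with constant $1$. Lust-Piquard's inequality \cite{LP} states that, for independent random signs $\vp_x$,
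\begin{equation}\label{lp}
\Big\|\sum\vp_xa_x\Big\|_q\le K_q\,\tn a_q\qquad(2\le q<\infty),
\end{equation}
where $K_q$ depends only on $q$.

In \S\ref{sec6} we need a special case of the non-commutative Burkholder--Rosenthal inequality of Junge and Xu \cite{JX}. If $2\le p<\infty$ and $F_j$ are independent centered $L_p(\tau)$-valued random variables, then
\begin{equation}\label{jx}
\Big\|\sum F_j\Big\|_p\le C_p\max\Big\{\Big(\sum\|F_j\|_p^p\Big)^{\frac1p},\
\Big\|\sum\EE F_j^*F_j\Big\|_{p/2}^{\frac12},\ \Big\|\sum\EE F_jF_j^*\Big\|_{p/2}^{\frac12}\Big\}.
\end{equation}

Let $G$ be an Abelian group of order $N$ with its uniform probability measure, and let $\Gamma$ be its dual group, written additively. We denote by $e_x$ the character corresponding to $x\in\Gamma$, and we set $\hat g(x)=\int g\bar e_x$. The symbol $|A|$ always means cardinality. A \emph{random set of density} $\delta$ is a set $E\subset\Gamma$ containing each point with probability $\delta$, independently of the others.

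The last result we borrow is the restricted isometry theorem of Rudelson and Vershynin \cite{RV}, which applies to every unitary matrix with entries $O(N^{-1/2})$. We need only its upper half.

\begin{thm}[\cite{RV}]\label{rv}
Let $E$ be a random set of density $\delta$, and let $m\ge1$ satisfy $m(\log N)^4=o(\delta N)$. With probability tending to $1$ as $N\to\infty$, every function $g$ on $G$ supported by at most $m$ points satisfies
\[
\sum\nolimits_{x\in E}|\hat g(x)|^2\le2\delta\,\|g\|_2^2 .
\]
\end{thm}

We will also use Hoeffding's inequality in the following form. If $\xi_y$ are independent centered complex variables with $|\xi_y|\le s_y$ and $\sum s_y^2\le1$, then
\begin{equation}\label{hoeff}
\PP\Big(\Big\|\sum\xi_ye_y\Big\|_{L_\infty(G)}>\lambda\Big)\le4Ne^{-\lambda^2/4}.
\end{equation}

\section{Preliminary results}\label{sec2}

Let $r$ be an even integer. For a finite family $d=(d_x)$ in $L_r(\tau)$ we put
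\[
I(d)=\sum_{x_1,\dots,x_r\ \mathrm{distinct}}\tau(d_{x_1}^*d_{x_2}\cdots d_{x_{r-1}}^*d_{x_r}).
\]
The family is $r$-orthogonal in the sense of \cite{P2} when each term of this sum vanishes. The proof given there tolerates an error.

\begin{lem}\label{lem2.1}
We have $\|\sum d_x\|_r\le C_r\big(\tn d_r+|I(d)|^{1/r}\big)$, where $C_r$ depends only on $r$.
\end{lem}

\begin{proof}
Let $F=\sum d_x$. For a partition $\pi$ of $\{1,\dots,r\}$, let $\Psi(\pi)$ be the sum of $\tau(d_{x_1}^*d_{x_2}\cdots d_{x_r})$ over the tuples that are constant on each block of $\pi$. If $\dot0$ is the partition into singletons, then $\Psi(\dot0)=\|F\|_r^r$. M\"obius inversion gives (see \cite[\S1]{P2})
\[
I(d)=\|F\|_r^r+\sum_{\pi\ne\dot0}\mu(\dot0,\pi)\Psi(\pi),\qquad\sum_\pi|\mu(\dot0,\pi)|=r!\,.
\]
For each block $\{j_1,\dots,j_b\}$ of $\pi$ with $b\ge2$, take new independent families of signs $\vp^1,\dots,\vp^{b-1}$. Multiply the terms in the positions $j_1,\dots,j_b$ respectively by
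\[
\vp^1_x,\quad\vp^1_x\vp^2_x,\quad\dots,\quad\vp^{b-2}_x\vp^{b-1}_x,\quad\vp^{b-1}_x .
\]
Averaging over the signs retains exactly the tuples that are constant on the block. Thus $\Psi(\pi)$ is the expected trace of a product of $r$ factors. Up to an adjoint, each factor is $F$ if its position is a singleton, and is distributed as $\sum\vp_xd_x$ otherwise. If $\pi\neq\dot0$ has $j$ singletons, then $j\le r-2$, and H\"older's inequality and \eqref{lp} give
\[
|\Psi(\pi)|\le\|F\|_r^j\,(K_r\tn d_r)^{r-j}.
\]
So either $\|F\|_r\le(2\,r!)^{1/2}K_r\tn d_r$, or else $\|F\|_r^r\le|I(d)|+\frac12\|F\|_r^r$.
\end{proof}

\begin{lem}\label{lem2.2}
Let $\varphi_1,\dots,\varphi_D$ be scalar functions on $G$. Let $2<p\le q\le\infty$ with $p<\infty$, and write $1/p=(1-\vartheta)/2+\vartheta/q$. Assume that
\[
\Big\|\sum\varphi_\alpha b_\alpha\Big\|_2\le A_0\tn b_2\quad\text{and}\quad\Big\|\sum\varphi_\alpha b_\alpha\Big\|_q\le A_1\tn b_q
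\]
for all $b$ in $L_2(\tau)$ and in $L_q(\tau)$ respectively. Then
$\|\sum\varphi_\alpha b_\alpha\|_p\le K_pA_0^{1-\vartheta}A_1^\vartheta\,\tn b_p$ for all $b$ in $L_p(\tau)$.
\end{lem}

\begin{proof}
For an operator valued function $F$ on $\{-1,1\}^D$, set $uF=\sum\varphi_\alpha\EE(\vp_\alpha F)$. By \eqref{bessel}, $u$ has norm at most $A_0$ on $L_2$ and at most $A_1$ on $L_q$. We interpolate, apply the result to $F=\sum\vp_\alpha b_\alpha$, and use \eqref{lp}.
\end{proof}

\section{Random sets of characters}\label{sec3}

From now on $p>2$ is fixed. Let $r\ge4$ be the least even integer with $r\ge p$. We put
\[
\theta=1-\frac2p,\qquad\gamma=\frac\theta{4r},\qquad k=\Big\lceil\frac{17}\theta\Big\rceil,\qquad
\kappa=\frac1{2k+2},\qquad c=\frac{\gamma\kappa}{14r^2}.
\]
These numbers depend only on $p$. The following ones depend also on $N$:
\[
\delta=N^{-\theta},\quad n=\delta N=N^{2/p},\quad L=N^c,\quad\eta=L^{-10r},\quad R=L^{11r^2},\quad\sigma=10kN^{-\gamma\kappa}.
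\]
We record that
\begin{equation}\label{par}
\sigma=10k\,L^{-14r^2}\quad\text{and}\quad\delta\le L^{-28r^2}.
\end{equation}
We always assume that $N$ is large in terms of $p$. In particular, constants and fixed powers of $\log N$ are smaller than any fixed positive power of $L$.

For $I\subset\Gamma$, let $\langle I\rangle$ be the set of all sums $\pm y_1\pm\dots\pm y_j$ with $1\le j<r$ and $y_1,\dots,y_j\in I$.

Let $\Pi$ be the radial retraction of the complex plane onto the disc of radius $R$. For $1\le m\le N$, let $\cl F_m$ be the set of functions $\Pi(\psi_2\psi_3\cdots\psi_r)$ on $G$, where each $\psi_j$ has at most $m$ non-zero Fourier coefficients, and these belong to $N^{-2}(\Z+i\Z)$ and have modulus at most $N$. Then
\[
|\cl F_m|\le(9N^7)^{m(r-1)}\le N^{8rm}.
\]

\begin{pro}\label{pro3.1}
With probability tending to $1$ as $N\to\infty$, a random set $E$ of density $\delta$ has the following properties.
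\begin{itemize}
\item[\rm(i)] $n/2\le|E|\le2n$.
\item[\rm(ii)] If $A\subset G$ satisfies $|A|\le n/(\log N)^5$, and $f$ has its spectrum in $E$, then $\int_A|f|^2\le2\delta\|f\|_2^2$.
\item[\rm(iii)] If $I\subset S\subset E\cap\langle I\rangle$ and $|S|\le N^\gamma$, then $|I|\ge\theta|S|/4$.
\item[\rm(iv)] For $1\le m\le N$ and $\Phi\in\cl F_m$, there are at most $10rm\log N$ points $x\in E$ such that $|\hat\Phi(x)|>R\sqrt{\delta/m}$.
\end{itemize}
\end{pro}

\begin{proof}
Property (i) follows from Chebyshev's inequality, and (ii) is the dual form of Theorem \ref{rv}.

For (iii), fix $s\le N^\gamma$ and $1\le i<\theta s/4$. There are at most $N^{\theta s/4}$ sets $I$ of size $i$. For each of them $|\langle I\rangle|\le(3s)^r\le3^rN^{\theta/4}$, so $\langle I\rangle$ has at most $(3^rN^{\theta/4})^s$ subsets $S$ of size $s$. Such a set lies in $E$ with probability $N^{-\theta s}$. Hence (iii) fails with probability at most $\sum_{s\ge1}s\,(3^rN^{-\theta/2})^s$, which tends to $0$.

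For (iv), fix $\Phi\in\cl F_m$. Since $\|\Phi\|_2\le R$, at most $m/\delta$ points of $\Gamma$ satisfy $|\hat\Phi(x)|>R\sqrt{\delta/m}$. Let $j=\lceil10rm\log N\rceil$. The probability that $E$ contains $j$ of these points is at most $m^j/j!\le(em/j)^j\le N^{-10rm}$. It remains to sum over $\Phi$ and $m$.
\end{proof}

Until the end of \S\ref{sec5}, $E$ is a fixed set with the properties (i)--(iv), and we put $\tilde E=E\cup(-E)$. We first observe that small subsets of $E$ need no restriction on the coefficients.

\begin{lem}\label{lem3.2}
Let $S\subset E$ with $|S|\le N^\gamma$. For all $a_x$ in $L_r(\tau)$ we have
\[
\Big\|\sum\nolimits_{x\in S}a_xe_x\Big\|_r\le\frac{4C_r}\theta\,\tn a_r .
\]
\end{lem}

\begin{proof}
Call $J\subset S$ \emph{free} if it contains no distinct $y_1,\dots,y_r$ with $y_1-y_2+\dots-y_r=0$. By Lemma \ref{lem2.1}, a free set satisfies the desired inequality with the constant $C_r$.

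Let $\omega\ge0$ be a weight on $S$. List $S$ in order of decreasing weight, and build a free set $J$ by accepting each element in turn unless this destroys freeness. Every initial segment $S'$ of the list is contained in $\langle J\cap S'\rangle$. Hence $|J\cap S'|\ge\theta|S'|/4$ by (iii), and summation by parts gives $\omega(J)\ge\theta\,\omega(S)/4$.

By the minimax theorem, there is therefore a random free set $J$ such that $\pi_x=\PP(x\in J)\ge\theta/4$ for all $x\in S$. We conclude by applying the triangle inequality to
\[
\sum_{x\in S}a_xe_x=\EE\sum_{x\in J}\pi_x^{-1}a_xe_x.\qedhere
\]
\end{proof}

Given $Z\subset\Gamma$, we say that $x\in\Gamma$ is \emph{$Z$-rich} if $x+z\in\tilde E$ for at least $k$ elements $z$ of $Z$.

\begin{lem}\label{lem3.3}
There are at most $2k^3|Z|^k$ $Z$-rich points.
\end{lem}

\begin{proof}
It suffices to show that, for distinct $z_1,\dots,z_k$, at most $2k^3$ points $x$ satisfy $x+z_j\in\tilde E$ for all $j$. Suppose there are more. For a given $x$, at most $2k^2$ points $x'$ satisfy an equation $x'+z_{j'}=\pm(x+z_j)$. So we can choose $k$ of our points, say $x_1,\dots,x_k$, no two of which are related in this way.

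There are then at least $k^2/2$ different sets $\{\pm(x_i+z_j)\}$. Let $S\subset E$ consist of one element of each, and let $I\subset S$ consist of those coming from $i=1$ or $j=1$. Since
\[
x_i+z_j=(x_i+z_1)+(x_1+z_j)-(x_1+z_1),
\]
we have $S\subset\langle I\rangle$. Now (iii) gives $2k\ge\theta k^2/8$, contrary to the choice of $k$.
\end{proof}

A subset of $E$ may well have some differences that occur very often. These can be destroyed by a colouring with boundedly many colours. Let $x_1,x_2,\dots$ be \emph{any} enumeration of $E$. Define $l_0$ by $2^{l_0}\le N^\gamma<2^{l_0+1}$, and set
\begin{equation}\label{blocks}
E_0=\{x_j:\ j<2^{l_0}\},\qquad B_l=\{x_j:\ 2^l\le j<2^{l+1}\}\quad(l\ge l_0).
\end{equation}

\begin{lem}\label{lem3.4}
There is a partition of $E\setminus E_0$ into sets $E_1,\dots,E_{2k}$ with the following property. For $1\le i\le2k$, $l_0\le l'\le l$, $z\in\Gamma$ and either choice of sign, the equation $x\pm y=z$ has at most $\sigma2^l$ solutions with $x\in E_i\cap B_l$, $y\in E_i\cap B_{l'}$ and $x\ne y$.
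\end{lem}

\begin{proof}
Fix $l\ge l_0$ and put $T=2^l$. Let $S=\{\pm x_j:\ j<2T\}$, so that $|S|\le4T$. Let $\rho(z)$ be the number of $y\in S$ with $y+z\in S$, and let
\[
Z_l=\{z:\ \rho(z)>5kT^{1-\kappa}\}.
\]
This is a symmetric set. We claim that $|Z_l|\le T^\kappa$. Otherwise $Z_l$ has a subset $Z$ of size $u=\lceil T^\kappa\rceil$. Separating the $Z$-rich points of $S$ from the others, we get from Lemma \ref{lem3.3}
\[
5kT<\sum_{z\in Z}\rho(z)\le4kT+2k^3u^{k+1}\le4kT+2^{k+2}k^3T^{1/2},
\]
which is false for large $N$. Consequently there are at most $2k^3T^{1/2}$ $Z_l$-rich points.

We now colour $E\setminus E_0$ in the order of the enumeration. If $x\in B_l$ is $Z_l$-rich, its colour is arbitrary. If it is not, there are fewer than $2k$ elements $y\in E$ such that $x+y$ or $x-y$ is in $Z_l$. We give $x$ a colour that differs from those already given to such elements. Let $E_1,\dots,E_{2k}$ be the colour classes.

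If $z\notin Z_l$, our equation has at most $\rho(z)\le5kT^{1-\kappa}$ solutions. If $z\in Z_l$, then in each solution the later of $x$ and $y$ belongs to $B_l$, and it must be $Z_l$-rich. Hence there are at most $4k^3T^{1/2}\le5kT^{1-\kappa}$ solutions. Finally $5kT^{-\kappa}\le\sigma$, because $T>N^\gamma/2$.
\end{proof}

\section{Truncated mixed moments}\label{sec4}

The next statement is the heart of the proof. It concerns scalar functions only. It would be false with $G$ in place of $\Omega$ if the bound in (a) were dropped, since polynomials with spectrum in $E$ can have high peaks at a common point.

\begin{lem}\label{lem4.1}
Let $N^\gamma/2\le T\le N$, and let $\Omega\subset G$ satisfy $|G\setminus\Omega|\le n$. For $1\le j\le r$, let $\phi_j$ be a function on $G$ with $\|\phi_j\|_2\le1$, whose spectrum lies in a set $Y_j\subset\Gamma$ with $|Y_j|\le T$. Assume that
\begin{itemize}
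\item[\rm(a)] $|\phi_j|\le2L$ on $\Omega$ for $j\ge2$;
\item[\rm(b)] $Y_1\subset E$, and $|\hat\phi_1(x)|^2\le L/T$ for all $x$;
\item[\rm(c)] for $j\ge2$ and $z\in\Gamma$, the equation $x-y=z$ has at most $\sigma T$ solutions in $Y_1\times Y_j$.
\end{itemize}
Then
\[
\Big|\int_\Omega\bar\phi_1\phi_2\cdots\phi_r\Big|\le L^{-3r}.
\]
\end{lem}

\begin{proof}
Let $g=1_\Omega\phi_2\cdots\phi_r$. The integral is at most
\begin{equation}\label{sum}
\sum\nolimits_{x\in Y_1}|\hat\phi_1(x)|\,|\hat g(x)|.
\end{equation}
We will approximate $\hat g$ \emph{on the set $Y_1$} by the Fourier transform of a member of $\cl F_m$, where $m=\lceil5r\eta T\rceil$. Note that $\eta T\ge1$, so that $m\le6r\eta T\le N$.

\emph{Sampling.} For $j\ge2$ we define a random function $\tilde\phi_j$ as follows. The Fourier coefficients of $\phi_j$ with $|\hat\phi_j(y)|^2>1/(\eta T)$ are left unchanged. There are at most $\eta T$ of them. Each of the others is multiplied by $1/\eta$ with probability $\eta$, and by $0$ with probability $1-\eta$. All these choices are independent.

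Put $\nu_j=\tilde\phi_j-\phi_j$. Its Fourier coefficients are independent and centered, and they satisfy
\begin{equation}\label{noise}
|\hat\nu_j(y)|\le\frac{|\hat\phi_j(y)|}\eta,\qquad
\EE|\hat\nu_j(y)|^2\le\min\Big\{\frac{|\hat\phi_j(y)|^2}\eta,\ \frac1{\eta^2T}\Big\}.
\end{equation}
In particular, at every point of $\Omega$,
\begin{equation}\label{second}
|\phi_j|^2\le\EE|\tilde\phi_j|^2\le4L^2+1/\eta\le2/\eta .
\end{equation}

\emph{The error on $Y_1$.} Let $\tilde g=1_\Omega\tilde\phi_2\cdots\tilde\phi_r$. Then
\[
\tilde g-g=\sum_{j=2}^r\nu_jh_j,\qquad\text{where}\quad h_j=1_\Omega\prod_{2\le i<j}\tilde\phi_i\prod_{i>j}\phi_i .
\]
The function $h_j$ is independent of $\nu_j$. By \eqref{second} and independence, $\EE\|h_j\|_2^2\le(2/\eta)^{r-2}$. Using \eqref{noise}, then (c) and Parseval's identity, we obtain
\[
\EE\sum_{x\in Y_1}|\widehat{\nu_jh_j}(x)|^2
\le\frac1{\eta^2T}\,\EE\sum_{x\in Y_1,\,y\in Y_j}|\hat h_j(x-y)|^2
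\le\frac\sigma{\eta^2}\,\EE\|h_j\|_2^2\le\sigma R .
\]
Hence, with probability at least $3/4$,
\begin{equation}\label{err1}
\|\widehat{\tilde g}-\hat g\|_{\ell_2(Y_1)}\le4r\sqrt{\sigma R}.
\end{equation}
By Markov's inequality, with probability at least $3/4$ each $\tilde\phi_j$ has at most $m$ non-zero Fourier coefficients. By \eqref{hoeff} and \eqref{noise}, with probability at least $3/4$ we have $\|\nu_j\|_\infty\le L/\eta$ for all $j$. We fix an outcome for which these three events occur.

\emph{Forgetting $\Omega$.} Let $\psi_j$ be obtained from $\tilde\phi_j$ by rounding its non-zero Fourier coefficients to the nearest points of $N^{-2}(\Z+i\Z)$. Then $\|\psi_j-\tilde\phi_j\|_\infty\le1/N$, and the function
\[
\Phi=\Pi(\psi_2\cdots\psi_r)
\]
belongs to $\cl F_m$. On $\Omega$, both $\tilde\phi_j$ and $\psi_j$ are bounded by $3L/\eta$, and $r(3L/\eta)^r\le R$. So on $\Omega$ the retraction has no effect, and $|\Phi-\tilde g|\le R/N$. Outside $\Omega$ we have $|\Phi-\tilde g|=|\Phi|\le R$, and $G\setminus\Omega$ has measure at most $\delta$. Therefore
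\begin{equation}\label{err2}
\|\Phi-\tilde g\|_2\le2R\sqrt\delta .
\end{equation}

\emph{Conclusion.} Let $X$ be the set of $x\in Y_1$ with $|\hat\Phi(x)|>R\sqrt{\delta/m}$. By property (iv),
\[
|X|\le10rm\log N\le60r^2\eta T\log N .
\]
We have $\|g\|_2\le(2L)^{r-1}$ by (a). Using (b) and the Cauchy--Schwarz inequality, we see that $X$ contributes to \eqref{sum} at most
\[
(60r^2\eta L\log N)^{1/2}(2L)^{r-1}\le\eta^{1/2}L^r=L^{-4r}.
\]
By \eqref{err1} and \eqref{err2}, the contribution of $Y_1\setminus X$ is at most
\[
\|\hat g\|_{\ell_2(Y_1\setminus X)}\le4r\sqrt{\sigma R}+2R\sqrt\delta+R\sqrt{T\delta/m}
\le4r\sqrt{\sigma R}+3R\sqrt{\delta/\eta}.
\]
By \eqref{par}, the right side is at most $4r\sqrt{10k}\,L^{-3r^2/2}+3L^{-3r^2+5r}$. Since $r\ge4$, this is at most $L^{-4r}$. Thus \eqref{sum} is at most $2L^{-4r}\le L^{-3r}$.
\end{proof}

\section{Khintchine inequalities for random sets}\label{sec5}

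We can now state the main theorem. By the \emph{rank} of a family $(a_x)$ we mean the dimension of its linear span.

\begin{thm}\label{thm5.1}
For every real $p>2$ there are constants $c>0$ and $C<\infty$ with the following property. Let $G$ be an Abelian group of order $N$, and let $E$ be a random set of characters of $G$ of density $N^{2/p-1}$. With probability tending to $1$ as $N\to\infty$, we have $\frac12N^{2/p}\le|E|\le2N^{2/p}$ and
\begin{equation}\label{main}
\tn a_p\le\Big\|\sum\nolimits_{x\in E}a_xe_x\Big\|_p\le C\,\tn a_p
\end{equation}
for every $(\cl M,\tau)$ and every family $(a_x)_{x\in E}$ in $L_p(\tau)$ of rank at most $N^c$.
\end{thm}

Let $v_1,\dots,v_D$ be orthonormal vectors in $\ell_2(E)$ with $D\le L$, and let
\[
f_\alpha=\sum\nolimits_{x\in E}v_\alpha(x)e_x .
\]
If $b_1,\dots,b_D$ are operators and
\begin{equation}\label{ab}
a_x=\sum\nolimits_\alpha v_\alpha(x)b_\alpha,
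\end{equation}
then $\sum a_xe_x=\sum f_\alpha b_\alpha$. Moreover $\sum a_x^*a_x=\sum b_\alpha^*b_\alpha$ and $\sum a_xa_x^*=\sum b_\alpha b_\alpha^*$, so $\tn a_q=\tn b_q$ for all $q$. Every family of rank $D$ has the form \eqref{ab}: write it in a basis of its span, and orthonormalize the $D$ coordinate vectors in $\ell_2(E)$.

The theorem will follow from an inequality in $L_r$, valid outside a small set.

\begin{pro}\label{pro5.2}
There is a set $\Omega\subset G$, depending only on $E$ and on $v_1,\dots,v_D$, such that $|G\setminus\Omega|\le n/(\log N)^5$ and
\[
\Big\|1_\Omega\sum\nolimits_\alpha f_\alpha b_\alpha\Big\|_r\le C'\,\tn b_r
\]
for every $(\cl M,\tau)$ and all $b_1,\dots,b_D$ in $L_r(\tau)$. The constant $C'$ depends only on $p$.
\end{pro}

\begin{proof}
Let $w(x)=\sum_\alpha|v_\alpha(x)|^2$, so that $\sum_xw(x)=D$. Enumerate $E$ in order of decreasing $w$. Let $E_0$ and $B_l$ be as in \eqref{blocks}, and let $E_1,\dots,E_{2k}$ be given by Lemma \ref{lem3.4}. We have
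\begin{equation}\label{flat}
w(x)\le L2^{-l}\qquad(x\in B_l).
\end{equation}
Put
\[
f_{\alpha,i,l}=\sum_{x\in E_i\cap B_l}v_\alpha(x)e_x,\qquad Q=\sum_{\alpha,i,l}|f_{\alpha,i,l}|^2,\qquad\Omega=\{Q\le L^2\}.
\]
Let $m_0=\lfloor n/(\log N)^5\rfloor$. If $G\setminus\Omega$ contained a set $A$ of $m_0$ points, property (ii) would give
\[
L^2m_0/N\le\int_AQ\le2\delta D\le2\delta L .
\]
This means $L\le2n/m_0$, which is false. So $\Omega$ has the required size. On $\Omega$ each $f_{\alpha,i,l}$ is bounded by $L$.

Define $a_x$ by \eqref{ab}. Lemma \ref{lem3.2} takes care of the frequencies in $E_0$. It remains to treat one class $E_i$ with $i\ge1$, which we now fix. We apply Lemma \ref{lem2.1} in the algebra $L_\infty(G)\otimes\cl M$ to the family
\[
d_x=1_\Omega\,e_xa_x\qquad(x\in E_i).
\]
Since $\tn d_r\le\tn b_r$, it suffices to prove that
\begin{equation}\label{inj}
|I(d)|\le\tn b_r^r .
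\end{equation}

For a scalar function $h$, let $h^{(j)}$ stand for $\bar h$ if $j$ is odd and for $h$ if $j$ is even. Expanding by \eqref{ab}, we get
\[
I(d)=\sum_{\alpha_1,\dots,\alpha_r}\ \sum_{l_1,\dots,l_r}\tau(b_{\alpha_1}^*b_{\alpha_2}\cdots b_{\alpha_r})\,J(\alpha,l),
\]
where
\[
J(\alpha,l)=\sum_{\substack{y_j\in E_i\cap B_{l_j}\\ y_1,\dots,y_r\ \mathrm{distinct}}}\int_\Omega\prod_{j=1}^r\big(v_{\alpha_j}(y_j)e_{y_j}\big)^{(j)} .
\]
Each trace is at most $\tn b_r^r$ in modulus. There are at most $L$ non-empty blocks, so the double sum has at most $L^{2r}$ terms. Thus \eqref{inj} will follow from
\begin{equation}\label{J}
|J(\alpha,l)|\le L^{-2r}.
\end{equation}

Give the elements of $E_i$ independent random labels, uniformly distributed in $\{1,\dots,r\}$. Let $Y_j$ be the set of elements of $E_i\cap B_{l_j}$ with label $j$, and let $\phi_j=\sum_{y\in Y_j}v_{\alpha_j}(y)e_y$. The sets $Y_j$ are disjoint, and $r$ given distinct elements receive the labels $1,\dots,r$ with probability $r^{-r}$. Hence
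\[
J(\alpha,l)=r^r\,\EE\int_\Omega\prod_{j=1}^r\phi_j^{(j)} .
\]
The function $\phi_j-r^{-1}f_{\alpha_j,i,l_j}$ has independent centered Fourier coefficients, bounded by $|v_{\alpha_j}(y)|$. By \eqref{hoeff}, outside an event of probability $4rNe^{-L^2/4}$ we have $|\phi_j|\le2L$ on $\Omega$ for all $j$.

In that case we use Lemma \ref{lem4.1} with $T=2^{\max l_j}$. The distinguished factor is one for which $l_j$ is largest. We conjugate the whole integral if necessary, so that this factor appears as $\bar\phi_j$. Condition (b) is \eqref{flat}. The other factors have their spectra in $Y_{j'}$ or in $-Y_{j'}$, and $Y_{j'}$ is disjoint from $Y_j$, so (c) follows from Lemma \ref{lem3.4}. The integral is therefore at most $L^{-3r}$.

On the exceptional event the integral is at most $N^{r/2}$, because $|\phi_j|\le\sqrt N$. Altogether
\[
|J(\alpha,l)|\le r^r\big(L^{-3r}+4rN^{1+r/2}e^{-L^2/4}\big)\le L^{-2r},
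\]
which is \eqref{J}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm5.1}]
By Proposition \ref{pro3.1} we may assume (i)--(iv). The first inequality in \eqref{main} is \eqref{bessel}. For the second, write $a$ in the form \eqref{ab} and let $\Omega$ be given by Proposition \ref{pro5.2}.

The functions $1_\Omega f_\alpha$ satisfy the hypotheses of Lemma \ref{lem2.2} with $q=r$, $A_0=1$ and $A_1=C'$. We may assume $C'\ge1$, and then
\[
\Big\|1_\Omega\sum f_\alpha b_\alpha\Big\|_p\le K_pC'\,\tn b_p .
\]

Next consider the functions $1_{G\setminus\Omega}f_\alpha$. Property (ii) extends to functions with values in the Hilbert space $L_2(\tau)$, so we can take $A_0=(2\delta)^{1/2}$. By Bessel's inequality in $\ell_2(E)$, we have $\sum_\alpha|f_\alpha|^2\le|E|\le2n$ at every point. So we can take $q=\infty$ and $A_1=(2n)^{1/2}$. Here $1-\vartheta=2/p$, and Lemma \ref{lem2.2} gives
\[
\Big\|1_{G\setminus\Omega}\sum f_\alpha b_\alpha\Big\|_p\le K_p(2\delta)^{1/p}(2n)^{1/2-1/p}\,\tn b_p=\sqrt2\,K_p\,\tn b_p ,
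\]
since $\delta^{1/p}n^{1/2-1/p}=n^{1/2}N^{-1/p}=1$. Adding the two estimates, and recalling that $\tn b_p=\tn a_p$, we obtain \eqref{main}.
\end{proof}

\begin{cor}\label{cor5.3}
Let $E$ be as in Theorem \ref{thm5.1}, and give $L_p(G)$ its natural operator space structure. Let $X$ be any subspace of the span of $\{e_x:\ x\in E\}$ of dimension $D\le N^c$. Then $X$ is completely isomorphic to $R_p^D\cap C_p^D$, and the orthogonal projection from $L_p(G)$ onto $X$ is completely bounded, with constants depending only on $p$.
\end{cor}

\begin{proof}
Take an orthonormal basis $(f_\alpha)$ of $X$. By \cite{P1}, complete boundedness can be tested with coefficients in the Schatten class $S_p$. Moreover $S_p[L_p(G)]=L_p(G;S_p)$, and the norm of $S_p[R_p^D\cap C_p^D]$ is equivalent to $\tn{\cdot}_p$. The first assertion is now \eqref{main}. The second follows from \eqref{bessel}, applied to the system $(f_\alpha)$, and \eqref{main}.
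\end{proof}

\section{Lacunary Fourier series}\label{sec6}

We return to the circle $\T$, with its normalized measure. We identify $\{1,\dots,N\}$ with the dual of $\Z/N\Z$.

\begin{cor}\label{cor6.1}
Let $p>2$, and let $E\subset\{1,\dots,N\}$ be a random set of density $N^{2/p-1}$. With probability tending to $1$, the inequality \eqref{eq0} holds on $\T$ for all families of rank at most $N^c$. In that case, for $d\le N^{c/2}$, every Fourier multiplier supported by $E$ and bounded by $1$ has norm at most $C$ on $L_p(\T;S_p^d)$.
\end{cor}

\begin{proof}
For $s\in\T$, the family $(a_xe^{ixs})$ has the same rank and the same norm $\tn{\cdot}_p$ as $(a_x)$. We apply \eqref{main} to it on the group of $N$-th roots of unity, raise to the power $p$, and integrate over $s$. This gives \eqref{eq0}. The second assertion follows from \eqref{bessel} and \eqref{eq0}, since $S_p^d$ has dimension $d^2$.
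\end{proof}

These finite sets can be assembled into an infinite one.

\begin{thm}\label{thm6.2}
For every real $p>2$ there are constants $C$ and $K$, and a set $\Lambda$ of positive integers, with the following properties.
\begin{itemize}
\item[\rm(1)] $\Lambda$ is a $\Lambda(p)$-set, and is not a $\Lambda(q)$-set for any $q>p$.
\item[\rm(2)] For every $D\ge1$ there is $\Lambda_D\subset\Lambda$, with $|\Lambda\setminus\Lambda_D|\le KD^K$, such that \eqref{eq0} holds with the constant $C$ for all finitely supported families $(a_x)_{x\in\Lambda_D}$ of rank at most $D$.
\end{itemize}
\end{thm}

\begin{proof}
Let $N_j=2^j$. For $j\ge j_0$, choose $E^j\subset\{1,\dots,N_j\}$ as in Corollary \ref{cor6.1}, with $\frac12N_j^{2/p}\le|E^j|\le2N_j^{2/p}$. Put $k_j=2^jN_j^2$, $m_{j_0}=1$ and $m_{j+1}=k_jm_j$. The sets $m_jE^j$ are disjoint, and we let $\Lambda$ be their union.

The sum of the characters of $E^j$ has modulus at least $|E^j|/2$ on the interval $|t|\le1/N_j$. So the ratio of its $L_q$-norm to its $L_2$-norm is at least a constant times $N_j^{1/p-1/q}$. Hence $\Lambda$ is not a $\Lambda(q)$-set for $q>p$.

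Let $\Lambda_D$ be the union of those $m_jE^j$ for which $N_j^c\ge D$. We have discarded $O(D^{2/pc})$ elements, and $\Lambda_1=\Lambda$. So it only remains to prove the inequality in (2). Let $a$ be finitely supported in $\Lambda_D$ and of rank at most $D$. Set
\[
F_j(t)=\sum_{x\in E^j}a_{m_jx}e^{ixt},\qquad U_j=\sum_{x\in E^j}a_{m_jx}^*a_{m_jx},\qquad V_j=\sum_{x\in E^j}a_{m_jx}a_{m_jx}^* .
\]
By Corollary \ref{cor6.1},
\[
\sum\|F_j\|_p^p\le C^p\sum\tau\big(U_j^{p/2}+V_j^{p/2}\big)\le2C^p\,\tn a_p^p ,
\]
where we used $\sum\tau(U_j^{p/2})\le\tau((\sum U_j)^{p/2})$ and the same for $V_j$. If $t_j$ are independent and uniform on $\T$, then \eqref{jx} yields
\begin{equation}\label{indep}
\Big\|\sum F_j(t_j)\Big\|_p\le C''\,\tn a_p ,
\end{equation}
with $C''$ depending only on $p$.

To compare this with $\sum F_j(m_jt)$, let $t$ be one more independent uniform variable, and put
\[
\Theta_j=\Big\|\sum_{i<j}F_i(t_i)+\sum_{i\ge j}F_i(m_it/m_j)\Big\|_p .
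\]
Then $\Theta_{j_0}$ is the norm we want to estimate, and for large $j$ the number $\Theta_j$ is the left side of \eqref{indep}. In $\Theta_j$ write $t=(2\pi\ell+s)/k_j$, with $\ell$ uniform on $\{0,\dots,k_j-1\}$ and $s$ uniform on $[0,2\pi)$. The terms with $i>j$ are then equal to $F_i(m_is/m_{j+1})$. In the term $F_j(t)$, replace $s$ by an independent copy of it. This moves the argument by at most $2\pi/k_j$, and makes it uniform and independent of $s$. So $\Theta_j$ is turned into $\Theta_{j+1}$, and
\[
|\Theta_j-\Theta_{j+1}|\le\frac{2\pi}{k_j}\sum_{x\in E^j}x\,\|a_{m_jx}\|_p\le2\pi\,2^{-j}\,\tn a_p .
\]
Summing over $j$, we obtain $\Theta_{j_0}\le(C''+2\pi)\tn a_p$.
\end{proof}

\begin{rem}
For the set $\{3^i+3^j\}$, by contrast, the constant for $d\times d$ matrices remains at least $d^{1/2-1/p}$ after any finite set has been removed. Indeed, take two disjoint sets of $d$ large indices, and attach the matrix unit $e_{ij}$ to the frequency $3^i+3^j$. The resulting function has rank one and norm $d$ at every point, while $\tn a_p=d^{1/2+1/p}$.
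\end{rem}

\begin{rem}
The exponent $c$ given by the proof is of the order of $(1-2/p)^2p^{-3}$, and we have not tried to optimize it. The bound on the rank enters in \eqref{flat}, in the choice of $\Omega$, and in the count of the terms of $I(d)$. We leave open whether, for every real $p>2$, some $\Lambda(p)_{cb}$-set fails to be a $\Lambda(q)$-set for all $q>p$.
\end{rem}

\end{document}
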